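\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zero}{\mathbf{Z}}
\newcommand{\cont}{\mathcal{I}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\core}[1]{\partial^{(\infty)}#1}
\DeclareMathOperator{\coz}{coz}

\begin{document}

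\title[Compact families of prime $z$-ideals]{Compact families of prime $z$-ideals in $\C_0(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pham constructed a non-redundant pseudo-finite family of
$\cc=2^{\aleph_0}$ prime $z$-ideals in $\C_0(\R)$. Together with its
union, this is a compact family of prime ideals of height one. We
determine the order types of all compact families of prime ideals in
$\C_0(\R)$, and in $\C_0(\Omega)$ for every metrizable $\Omega$ to which
his theorem applies. The answer involves a new restriction, valid for
every locally compact space:
\begin{itemize}
\item there is no sequence $Q_1\subsetneq Q_2\subsetneq\cdots$ of prime
ideals in which each $Q_{n+1}$ is a union of countably many prime ideals
not containing $Q_n$.
\end{itemize}
We also determine all partially ordered sets of prime $z$-ideals in
$\C_0(\R)$. Assuming the Continuum Hypothesis, we obtain a complete
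description of the continuity ideals of homomorphisms from
$\C_0(\Omega)$ into Banach algebras for metrizable $\Omega$.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Throughout, $\Omega$ is a locally compact Hausdorff space. The following
notions are due to Pham \cite{pham2008,phamkernels}.

\begin{definition}
A family $(P_i)_{i\in S}$ of prime ideals in $\C_0(\Omega)$ is
\emph{pseudo-finite} if each element of $\bigcup_{i\in S}P_i$ lies
outside only finitely many $P_i$; it is then \emph{non-redundant} if the
$P_i$ are pairwise incomparable. A set of prime ideals is
\emph{relatively compact} if each sequence in it has a pseudo-finite
subsequence. It is \emph{compact} if, in addition, the union of each
pseudo-finite sequence in it is again a member.
\end{definition}

These notions come from automatic continuity. The continuity ideal of a
homomorphism from $\C_0(\Omega)$ into a Banach algebra is always the
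intersection of a relatively compact family \cite{phamkernels}, and so
one would like to know what such families can look like.

Let $\Omega$ be metrizable with $\core{\Omega^\flat}\neq\emptyset$ (see
\S\ref{preliminaries}); for instance, let $\Omega=\R$. The main theorem
of \cite{phamuncountable} gives a non-redundant pseudo-finite family of
$\cc$ prime $z$-ideals in $\C_0(\Omega)$. The same paper gives
well-ordered increasing and decreasing chains of prime $z$-ideals of
order type $\cc$, and of every order type below $\cc^+$ when $\Omega$ is
an uncountable Polish space; this extended work of Mandelker
\cite{mandelker}. Further compact families are constructed in
\cite{phamkernels}. To our knowledge, all known examples that are
generated by pairwise incomparable ideals have finite height.

We shall find all the compact families up to order isomorphism. For an
element $t$ of a partially ordered set $T$, put
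$\up{t}=\set{u\in T: u\ge t}$. Recall that $T$ is a \emph{root system} if
each $\up{t}$ is a chain.

\begin{definition}
\label{admissible}
A sequence in a partially ordered set $T$ \emph{converges} to $t$ if $t$
is the least upper bound of each of its subsequences. Write $s\prec t$ if
$s<t$ and some sequence in $T\setminus\up{s}$ converges in $T$ to $t$. We
call $T$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] $T$ is a root system with no infinite strictly decreasing
sequence;
\item[(A2)] each sequence in $T$ has a subsequence that is bounded above;
\item[(A3)] there is no infinite sequence $t_1\prec t_2\prec\cdots$ in $T$.
\end{itemize}
\end{definition}

Our main result (Theorem \ref{main}) is that, for $\Omega$ as above,
\emph{the order types of the compact families of prime ideals in
$\C_0(\Omega)$ are exactly the admissible sets of cardinality at most
$\cc$}. Each of them is realized by $z$-ideals supported at any
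prescribed point of $\core{\Omega^\flat}$. The main theorem of
\cite{phamuncountable} corresponds to an antichain of size $\cc$ with a
largest element adjoined, and its increasing chains correspond to
ordinals.

The necessity of (A1) and (A2) is easy. That of (A3) is proved in
\S\ref{unions}, for every $\Omega$. It shows that a relatively compact
family of pairwise incomparable prime ideals generates a compact family
in which all chains are finite. Nevertheless, the rank of such a family
can be any ordinal below $\cc^+$ (Corollary \ref{antichains}).

Without compactness, only the obvious restrictions remain. In
\S\ref{rootsystems} we show that every root system that embeds in the
power set of $\cc$ occurs as a set of prime $z$-ideals. In particular,
the chains of all order types below $\cc^+$ exist on countable spaces
too.

In \S\ref{homomorphisms} we return to homomorphisms, assuming the
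Continuum Hypothesis (CH). Subject to a bound on the cardinality of the
quotient, the following ideals are known to be kernels of homomorphisms
into radical Banach algebras: non-modular prime ideals (Dales
\cite{dales1979}, Esterle \cite{esterle1978}); intersections of
pseudo-finite families of these \cite{pham2008}; and intersections of
countable relatively compact families of these \cite{phamkernels}. See
\cite{esterle2012} for a survey. Theorem \ref{kernels} removes the
countability hypothesis. For metrizable $\Omega$, the bound on the
quotient is automatic, and the kernels and continuity ideals are then
characterized with no side condition.

\section{Preliminary definitions and notations}
\label{preliminaries}

Our general references are \cite{dales2000,gillmanjerison}, and our
notation follows \cite{phamuncountable}. Functions in $\C_0(\Omega)$ are
complex-valued. We regard them as functions on the one-point
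compactification $\Omega^\flat=\Omega\cup\set{\infty_\Omega}$ that vanish
at $\infty_\Omega$. The zero set of $f$ is $\zero(f)$, and its complement
is $\coz f$. An ideal $I$ is a \emph{$z$-ideal} if $f\in I$,
$g\in\C_0(\Omega)$ and $\zero(f)\subset\zero(g)$ imply $g\in I$. A
\emph{prime $z$-filter} on a space $X$ is a prime filter in the lattice
$\zero[X]$ of zero sets. Pseudo-finiteness of a family of $z$-filters is
defined as for ideals.

For $p\in\Omega^\flat$, let $M_p$ and $J_p$ consist of the functions in
$\C_0(\Omega)$ that vanish at $p$ and near $p$, respectively. Let $P$ be
a prime ideal. We use the following standard facts freely.
\begin{itemize}
\item There is a unique $p\in\Omega^\flat$ with $J_p\subset P$, and then
$P\subset M_p$. We say that $P$ is \emph{supported at} $p$. It is
non-modular exactly when $p=\infty_\Omega$.
\item The prime ideals containing $P$ form a chain.
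\item If $f\in\C_0(\Omega)$, $g\in P$ and $|f|\le|g|$, then $f\in P$.
Consequently, $\min(f,g)\notin P$ whenever $f,g\notin P$ are
non-negative.
\end{itemize}

The \emph{closure} $\overline{\fP}$ of a relatively compact family $\fP$
is the set of unions of pseudo-finite sequences in $\fP$, constant
sequences being allowed.

\begin{lemma}[{\cite[\S5]{phamkernels}}]
\label{known}
The closure of a relatively compact family is a compact family of prime
ideals with the same intersection. If $\fQ$ is a compact family, then:
\begin{enumerate}
\item $\fQ$ contains no infinite strictly decreasing sequence;
\item for each $P\in\fQ$ there is $f_P\notin P$ that belongs to every
$Q\in\fQ$ with $Q\not\subset P$.
\end{enumerate}
\end{lemma}

For a compact space $X$, let $\core{X}$ be the intersection of the
derived sets of $X$ of all finite orders. Let
$\N^\flat=\N\cup\set{\infty}$. Let $\Xi$ be the compact set of those
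$j=(j_i)\in(\N^\flat)^\N$ for which there is $k\in\N$ with $j_i\ge k$ for
$i\le k$ and $j_i=\infty$ for $i>k$. Put $o=(\infty,\infty,\ldots)$.

\begin{lemma}[{\cite[Lemma 9.2]{pham2008}}]
\label{embedding}
If $\Omega$ is metrizable and $p\in\core{\Omega^\flat}$, then there is a
homeomorphic embedding of $\Xi$ in $\Omega^\flat$ that takes $o$ to $p$.
\end{lemma}

\section{Root systems of prime ideals and prime $z$-filters}
\label{rootsystems}

Fix infinite sets $E_\alpha\subset\N$ $(\alpha\in\cc)$, any two of which
have finite intersection. For $\alpha\in\cc$ and $l\in\N$, set
\[
 N_\alpha=\set{j\in\Xi: j_i=\infty\ (i\in E_\alpha)},\qquad
 L_l=\set{j\in\Xi: j_i=\infty\ (i\le l)}.
\]
For finite $G\subset\cc$, put $N_G=\bigcap_{\beta\in G}N_\beta$, with
$N_\emptyset=\Xi$. Let $Y$ be the set of prime $z$-filters on $\Xi$ that
contain every $L_l$ and do not contain $\set{o}$. For $\Pp\in Y$ and
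$B\subset\cc$, define
\[
 S(\Pp)=\set{\alpha\in\cc: N_\alpha\notin\Pp},\qquad
 Y_B=\set{\Pp\in Y: S(\Pp)=B}.
\]
The sets $Y$ and $Y_B$ are closed in the product space
$\set{0,1}^{\zero[\Xi]}$, and inclusion is a closed relation on $Y$. It
follows that $Y$ and $Y_B$ are closed under unions and intersections of
non-empty chains. In particular, each member of $Y_B$ contains a minimal
member of $Y_B$.

The sets $N_\alpha$, and the perturbation of points in the next proof,
come from \cite[Lemmas 3.8 and 4.1]{phamuncountable}.

\begin{lemma}
\label{goingdown}
The set $Y_\emptyset$ is non-empty. If $\Pp\in Y$ and
$S(\Pp)\subset B\subset\cc$, then $\Pp$ contains a member of $Y_B$.
\end{lemma}

\begin{proof}
Let $G\subset\cc$ be finite, and let $l\in\N$. There is $i>l$ outside
$\bigcup_{\beta\in G}E_\beta$. The point whose $i$th coordinate is $i$
and whose other coordinates are $\infty$ lies in $L_l\cap N_G$. So the
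$z$-filter generated by all the $L_l$ and $N_\alpha$ omits $\set{o}$, and
it extends to a prime $z$-filter that omits $\set{o}$. This is a member
of $Y_\emptyset$.

For the second assertion, let $\F\subset\Pp$ be the $z$-filter generated
by all the $L_l$ and the $N_\beta$ with $\beta\notin B$. Let $\D$ consist
of the sets $Z\cup\bigcup_{\alpha\in F}N_\alpha$, where
$Z\in\zero[\Xi]\setminus\Pp$ and $F\subset B$ is finite. Since $\Pp$ is
prime, $\D$ is closed under finite unions.

We \emph{claim} that $\F\cap\D=\emptyset$. Otherwise
\[
 L_l\cap N_G\subset Z\cup\bigcup_{\alpha\in F}N_\alpha
\]
for some $Z$ and $F$ as above, some $l$, and some finite $G$ disjoint
from $B$. For each $\alpha\in F$, choose $i_\alpha>l$ in
$E_\alpha\setminus\bigcup_{\beta\in G}E_\beta$. Choose $m\ge l$ exceeding
every $i_\alpha$, and let $j\in L_m\cap N_G$. The integer $k$ in the
definition of $\Xi$ can be taken to be at least $m$ for this $j$. For
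$r\ge k$, let $j^{(r)}$ be obtained from $j$ by changing the coordinates
$i_\alpha$ $(\alpha\in F)$ from $\infty$ to $r$. Then
$j^{(r)}\in L_l\cap N_G$ and $j^{(r)}\notin N_\alpha$ $(\alpha\in F)$, so
that $j^{(r)}\in Z$. Letting $r\to\infty$ gives $j\in Z$. Thus
$Z\supset L_m\cap N_G\in\Pp$, a contradiction.

Hence some prime $z$-filter contains $\F$ and is disjoint from $\D$. It
is contained in $\Pp$ and belongs to $Y_B$.
\end{proof}

\begin{lemma}
\label{lifting}
Let $T$ be a root system, and let $B_t\subset\cc$ $(t\in T)$ satisfy
$B_s\supset B_t$ for $s\le t$. Let $\Pp\in Y$ satisfy
$S(\Pp)\subset B_t$ for all $t$. Then there are $\Pp_t\in Y_{B_t}$
$(t\in T)$ such that $\Pp_s\subset\Pp_t\subset\Pp$ for $s\le t$.
\end{lemma}

\begin{proof}
If $T$ is finite, apply Lemma \ref{goingdown} from the top down. For
maximal $t$, choose $\Pp_t$ inside $\Pp$. For any other $t$, choose
$\Pp_t$ inside $\Pp_u$, where $u$ is the least element strictly above
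$t$. In general, the finite case shows that the closed conditions
$\Pp_s\subset\Pp_t$ $(s\le t)$ have the finite intersection property in
the non-empty compact space
$\prod_{t\in T}\set{\Q\in Y_{B_t}:\Q\subset\Pp}$.
\end{proof}

\begin{lemma}
\label{transfer}
Let $\Omega$ be metrizable, and let $p\in\core{\Omega^\flat}$. There is
an order embedding $\Phi$ of $Y$ into the set of prime $z$-ideals in
$\C_0(\Omega)$ supported at $p$, with the following property. If
$(\Pp_k)$ is a pseudo-finite sequence in $Y$ with union $\Pp\in Y$, then
$(\Phi(\Pp_k))$ is pseudo-finite with union $\Phi(\Pp)$.
\end{lemma}

\begin{proof}
By Lemma \ref{embedding}, we may suppose that $\Xi\subset\Omega^\flat$
and $o=p$. Set
\[
 \Phi(\Pp)=\set{f\in\C_0(\Omega):\zero(f)\cap\Xi\in\Pp}.
\]
The compact sets $L_l$ decrease to $\set{o}$. Hence
$J_p\subset\Phi(\Pp)$, and no member of $Y$ contains a singleton. Put
$W=\Xi\cap\set{\infty_\Omega}$, so that $W$ belongs to no member of $Y$.
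By Tietze's theorem, for each closed $Z\subset\Xi$ there is
$f\in\C_0(\Omega)$ with $\zero(f)\cap\Xi=Z\cup W$. For this $f$ and every
$\Pp\in Y$, we have $f\in\Phi(\Pp)$ if and only if $Z\in\Pp$. Therefore
$\Phi(\Pp)$ is proper and $\Phi$ is an order embedding. The other
assertions are immediate from the definition of $\Phi$.
\end{proof}

\begin{theorem}
\label{posets}
Let $\Omega$ be metrizable, and let $p\in\core{\Omega^\flat}$. Every root
system that can be order embedded in the power set of $\cc$ is isomorphic
to a set of prime $z$-ideals in $\C_0(\Omega)$ supported at $p$.
Conversely, if $\Omega$ is also separable, then every set of prime ideals
in $\C_0(\Omega)$ is such a root system.
\end{theorem}

\begin{proof}
Passing to complements, we obtain $B_t\subset\cc$ such that $s\le t$ if
and only if $B_s\supset B_t$. Apply Lemma \ref{lifting} with
$\Pp\in Y_\emptyset$. If $\Pp_s\subset\Pp_t$, then $B_s\supset B_t$, and
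so $s\le t$. Hence $t\mapsto\Phi(\Pp_t)$ is an order embedding. The
converse holds because $|\C_0(\Omega)|=\cc$.
\end{proof}

Any $T$ embeds in its own power set by $t\mapsto\set{s:s\le t}$. So the
theorem applies to every root system of cardinality at most $\cc$.

\begin{corollary}
Let $\Delta$ be a countable compact subset of $\R$ with
$\core{\Delta}\ne\emptyset$. Every totally ordered set of cardinality at
most $\cc$ is isomorphic to a chain of prime $z$-ideals in $\C(\Delta)$.
In particular, there are well-ordered increasing and decreasing chains of
each order type below $\cc^+$. \qed
\end{corollary}

\section{Increasing chains of unions of prime ideals}
\label{unions}

In this section, $\Omega$ is an arbitrary locally compact space. The
proof below leads to a numerical form of Yablo's paradox \cite{yablo}, in
which each of infinitely many sentences asserts that all the later ones
are false. A finiteness theorem of a similar kind, for principal left
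ideals of $\beta\mathbb{Z}$, is due to Zelenyuk \cite{zelenyuk}; we do
not use it.

\begin{theorem}
\label{obstruction}
There is no sequence $Q_1\subsetneq Q_2\subsetneq\cdots$ of prime ideals
in $\C_0(\Omega)$ such that each $Q_{n+1}$ is a union of countably many
prime ideals, none of which contains $Q_n$.
\end{theorem}

\begin{proof}
Suppose that $Q_{n+1}=\bigcup_{k=1}^\infty P_{n,k}$, where $P_{n,k}$ is
prime and $Q_n\not\subset P_{n,k}$. Choose
\[
 a_{n,k}\in Q_n\setminus P_{n,k}\quad\text{and}\quad
 c_n\in Q_{n+1}\setminus Q_n
\]
with $0\le a_{n,k}\le2^{-k}$ and $0\le c_n\le2^{-n}$. Set
\[
 b_n=c_1+\cdots+c_n,\qquad b=\sum_{n=1}^\infty c_n,\qquad U_n=\coz b_n.
\]
Then $b_n\in Q_{n+1}\setminus Q_n$, and the open sets $U_n$ increase to
$\coz b$.

As $Q_1$ is prime, there is an ultrafilter $\U$ on the set $\Omega$ that
contains $\coz g$ for all $g\notin Q_1$. In particular, each $U_n$ is in
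$\U$. We write `a.e.' for `on a set in $\U$'. For each $n$, we have
\begin{equation}
\label{small}
 f\in Q_n,\ g\notin Q_n,\ \varepsilon>0
 \quad\Longrightarrow\quad |f|<\varepsilon|g|\ \text{ a.e.},
\end{equation}
because $(\varepsilon|g|-|f|)^+$ lies outside $Q_n$, and hence outside
$Q_1$. In particular, $\lim_\U c_n=0$ for each $n$, and so $\lim_\U b=0$
by uniform convergence.

Define continuous functions $\chi_{n,i}:U_n\to[0,1]$ by
\[
 \chi_{n,i}=\Big(1-\max_{k\le i}\frac{a_{n,k}}{b_n}\Big)^+ .
\]
By \eqref{small}, $\lim_\U\chi_{n,i}=1$ for all $n$ and $i$.

\emph{Claim.} Let $n\in\N$, and let $w_i:U_{n+1}\to[0,1]$ $(i>n)$ be
continuous. Then
\begin{equation}
\label{interchange}
 \lim_\U\sum_{i>n}\chi_{n,i}w_i=\sum_{i>n}\lim_\U w_i
 \quad\text{in }[0,\infty].
\end{equation}

Denote the right-hand side by $\sigma$. Considering finite partial sums,
we see that the left-hand side is at least $\sigma$. For the reverse
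inequality, suppose that $\sigma<r<\infty$. Put
$s_k=\sum_{n<i\le k}w_i$, and let $g_k=b_{n+1}(r-s_k)^+$ on $U_{n+1}$ and
$g_k=0$ elsewhere. Then $g_k\in\C_0(\Omega)$, and
$g_k\ge\frac12(r-\sigma)b_{n+1}$ a.e. Since $b_{n+1}\notin Q_{n+1}$, it
follows from \eqref{small} that $g_k\notin Q_{n+1}$. Hence
\[
 f_k=\min(a_{n,k},g_k)\notin P_{n,k}.
\]
As $0\le f_k\le2^{-k}$, the function $f=\sup_kf_k$ belongs to
$\C_0(\Omega)$. It lies in no $P_{n,k}$, and so $f\notin Q_{n+1}$. Since
$b_n\in Q_{n+1}$, we have $f>b_n>0$ a.e. Let $x$ be a point at which this
holds, and choose $k$ with $f_k(x)>b_n(x)$. Then $a_{n,k}(x)>b_n(x)$, so
that $\chi_{n,i}(x)=0$ for $i\ge k$. Also $g_k(x)>0$, so that $s_k(x)<r$.
Therefore
\[
 \sum_{i>n}\chi_{n,i}(x)w_i(x)\le s_k(x)<r.
\]
This proves the claim.

We now define continuous functions $w_n:U_n\to[0,1]$ $(n\in\N)$ such that
\begin{equation}
\label{recursion}
 w_n=(1-nb)^+\Big(1-\sum_{i>n}\chi_{n,i}w_i\Big)^+\quad\text{on }U_n.
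\end{equation}
On the open set $V_m=\set{x:b(x)>1/m}$, these equations force $w_n=0$ for
$n\ge m$. They then determine $w_{m-1},\ldots,w_1$ in turn, each $w_n$
being continuous on $U_n\cap V_m$; here we use that $U_n\subset U_i$ for
$i>n$. By uniqueness, the solutions for different $m$ agree. The sets
$V_m$ cover $\coz b$, so the functions $w_n$ exist.

Put $\lambda_n=\lim_\U w_n$. For $i>n$, the function $w_i$ is continuous
on $U_{n+1}$. So \eqref{interchange} and \eqref{recursion} give
\[
 \lambda_n=\Big(1-\sum_{i>n}\lambda_i\Big)^+\qquad(n\in\N).
\]
If $\sum_i\lambda_i$ diverges, this shows that every $\lambda_n$ is $0$.
If $\sum_i\lambda_i$ converges, it shows that $\lambda_n\to1$. Both are
impossible.
\end{proof}

\begin{corollary}
There is no infinite strictly increasing sequence of prime ideals in
$\C_0(\Omega)$ each of which is the union of an infinite non-redundant
pseudo-finite family.
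\end{corollary}

\begin{proof}
Let $(Q_n)$ be such a sequence. At most one member of the family for
$Q_{n+1}$ contains $Q_n$, since the prime ideals containing $Q_n$ form a
chain. Any countably infinite set of the other members has union
$Q_{n+1}$. This contradicts Theorem \ref{obstruction}.
\end{proof}

\begin{corollary}
\label{finitechains}
Let $\fP$ be a relatively compact family of pairwise incomparable prime
ideals in $\C_0(\Omega)$. Then every chain in $\overline{\fP}$ is finite.
\end{corollary}

\begin{proof}
By Lemma \ref{known}, an infinite chain would contain a sequence
$Q_0\subsetneq Q_1\subsetneq\cdots$. Since $Q_0$ contains a member of
$\fP$, no member of $\fP$ contains $Q_n$ for $n\ge1$. But $Q_{n+1}$ is a
countable union of members of $\fP$, contrary to Theorem
\ref{obstruction}.
\end{proof}

\section{Compact families of prime ideals and prime $z$-filters}
\label{compactfamilies}

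We begin with the necessary conditions.

\begin{proposition}
\label{necessity}
Let $\fQ$ be a compact family of prime ideals in $\C_0(\Omega)$, and put
$I=\bigcap\fQ$. Then $\fQ$ is admissible under inclusion, and
$|\fQ|\le|\C_0(\Omega)/I|$. If $\Omega$ is metrizable, then
$|\C_0(\Omega)/I|\le\cc$.
\end{proposition}

\begin{proof}
Condition (A1) follows from \S\ref{preliminaries}, and (A2) from the
definition of compactness. Suppose that $P\prec Q$ in $\fQ$, and let
$(P_k)$ converge to $Q$ with $P\not\subset P_k$ for all $k$. The union of
a pseudo-finite subsequence belongs to $\fQ$. It is therefore the least
upper bound of that subsequence, namely $Q$. So (A3) follows from Theorem
\ref{obstruction}.

In the notation of Lemma \ref{known}, $P$ is the largest member of $\fQ$
that omits $f_P$. Hence the map $P\mapsto f_P+I$ is injective.

Now let $\Omega$ be metrizable, so that it is a topological sum of
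$\sigma$-compact spaces. Having a common upper bound is an equivalence
relation on $\fQ$, and by (A2) it has finitely many classes. Choose
representatives $P_1,\ldots,P_m$ and functions $f_i\notin P_i$. There is
a clopen $\sigma$-compact set $\Omega_0$ containing each $\coz f_i$. Let
$K$ be the ideal of functions vanishing on $\Omega_0$. As $Kf_i=0$, we
have $K\subset P_i$.

Let $P\in\fQ$. Choose $i$ and $Q\in\fQ$ with $P\cup P_i\subset Q$, and
choose $g\notin Q$. Since $K\subset Q$, we may suppose that $g$ vanishes
off $\Omega_0$. Then $Kg=0$ and $g\notin P$, so that $K\subset P$. Thus
$K\subset I$, and $|\C_0(\Omega)/I|\le|\C_0(\Omega_0)|\le\cc$.
\end{proof}

\begin{lemma}
\label{subsequence}
Every sequence in an admissible set has a convergent subsequence.
\end{lemma}

\begin{proof}
By (A1), each $\up{t}$ is well-ordered. So each non-empty set that is
bounded above has a least upper bound. By (A2) and (A1), we can choose a
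bounded subsequence whose least upper bound is minimal among those of all
bounded subsequences. This subsequence converges.
\end{proof}

In the construction that follows, a minimal member of $Y_B$ does the work
of the maximal extendible $z$-filter in \cite[Proposition
3.6]{phamuncountable}.

\begin{proposition}
\label{construction}
Let $T$ be admissible, with $|T|\le\cc$. There is an order embedding
$t\mapsto\Pp_t$ of $T$ in $Y$ such that $(\Pp_{t_k})$ is pseudo-finite
with union $\Pp_t$ whenever $(t_k)$ converges to $t$.
\end{proposition}

\begin{proof}
Identify the set $T$ with a subset of $\cc$, and write $Y_t$ for
$Y_{\up{t}}$. For $s<t$, put $[s,t)=\set{u:s\le u<t}$.

Consider pairs consisting of an upward closed set $U\subset T$ and an
order-preserving family $\Pp_t\in Y_t$ $(t\in U)$, such that each
$t\in U$ satisfies at least one of the following:
\begin{itemize}
\item[(a)] $\Pp_t$ is minimal in $Y_t$;
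\item[(b)] there is $s\in U$ with $s<t$ and $s\not\prec t$ such that
either $[s,t)$ has a largest element or
$\Pp_t=\bigcup_{u\in[s,t)}\Pp_u$.
\end{itemize}
The empty pair qualifies. By Zorn's lemma, there is a pair that is
maximal under extension; we fix it.

\emph{Claim 1: $U=T$.} Suppose not. By (A3), there is $s\notin U$ such
that no $t\notin U$ satisfies $s\prec t$. The set $C=\up{s}\setminus U$
is an initial segment of the well-ordered set $\up{s}$. If $\up{s}$ meets
$U$, let $v$ be the least element of $\up{s}\cap U$ and put $\Pp=\Pp_v$.
Otherwise, take any $\Pp\in Y_\emptyset$. Lemma \ref{lifting} gives an
order-preserving family $\Q_t\in Y_t$ $(t\in C)$ with $\Q_t\subset\Pp$.

Define $\Pp_t\subset\Q_t$ by recursion on $t\in C$. Let $\Pp_s$ be a
minimal member of $Y_s$ contained in $\Q_s$. For $t>s$, put $\Pp_t=\Q_t$
if $[s,t)$ has a largest element, and put
$\Pp_t=\bigcup_{u\in[s,t)}\Pp_u$ if it does not. In the latter case,
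$\Pp_t\in Y$ and
\[
 S(\Pp_t)=\bigcap_{u\in[s,t)}\up{u}=\up{t},
\]
so that $\Pp_t\in Y_t$. The family on the upward closed set $U\cup C$ is
order-preserving. Moreover, (a) holds at $s$, and (b) holds at the other
points of $C$. This contradicts maximality.

If $\Pp_s\subset\Pp_t$, then $\up{s}\supset\up{t}$, and so $s\le t$.
Hence $t\mapsto\Pp_t$ is an order embedding. If $(t_k)$ converges to $t$,
then $\Pp_{t_k}\subset\Pp_t$ for all $k$. It remains to prove the
following.

\emph{Claim 2: if $(t_k)$ converges to $t$, then each $Z\in\Pp_t$ lies in
$\Pp_{t_k}$ for all large $k$.}

Suppose first that $t$ satisfies (a), and that the set
$\set{k:Z\notin\Pp_{t_k}}$ is infinite. Take a free ultrafilter on $\N$
containing this set, and let $\Q\in Y$ be the limit of $(\Pp_{t_k})$
along it. Then $\Q\subset\Pp_t$ and $Z\notin\Q$. Each $u\in S(\Q)$ lies
above infinitely many $t_k$, and hence above $t$. Also
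$S(\Q)\supset S(\Pp_t)=\up{t}$. Thus $\Q\in Y_t$, contrary to (a).

Suppose next that $t$ satisfies (b). As $s\not\prec t$, we have
$s\le t_k\le t$ for all large $k$. Each $u\in[s,t)$ lies above only
finitely many $t_k$. Since $\up{s}$ is a chain, $u<t_k$ for all large
$k$. If $[s,t)$ has a largest element, it follows that $t_k=t$
eventually. Otherwise $Z\in\Pp_u$ for some $u\in[s,t)$, and again
$Z\in\Pp_{t_k}$ eventually.
\end{proof}

\begin{theorem}
\label{main}
Let $\Omega$ be a metrizable locally compact space, and let
$p\in\core{\Omega^\flat}$. For a partially ordered set $T$, the following
are equivalent:
\begin{itemize}
\item[(a)] $T$ is isomorphic to a compact family of prime ideals in
$\C_0(\Omega)$;
\item[(b)] $T$ is isomorphic to a compact family of prime $z$-ideals in
$\C_0(\Omega)$, each supported at $p$;
\item[(c)] $T$ is admissible and $|T|\le\cc$.
\end{itemize}
Moreover, the isomorphism in {\rm(b)} can be chosen to take each sequence
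converging to $t$ to a pseudo-finite sequence whose union is the image of
$t$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Proposition
\ref{necessity}. Assume (c), and put $P_t=\Phi(\Pp_t)$, using Proposition
\ref{construction} and Lemma \ref{transfer}. Then $t\mapsto P_t$ is an
order embedding with the last stated property. By Lemma
\ref{subsequence}, each sequence in $\set{P_t:t\in T}$ has a
pseudo-finite subsequence whose union is some $P_t$. A pseudo-finite
sequence has the same union as each of its subsequences. Hence the family
is compact.
\end{proof}

Condition (A3) does not follow from the others. Take a chain
$t_1<t_2<\cdots<t_\omega$, and attach to each $t_n$ $(n\in\N)$ a
countably infinite set of new minimal elements. This root system
satisfies (A1) and (A2), and it occurs among the prime $z$-ideals of
$\C_0(\R)$ by Theorem \ref{posets}. However, $t_n\prec t_{n+1}$ for all
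$n$, so it is not isomorphic to a compact family in any $\C_0(\Omega)$.

When the space is allowed to vary, the bound on the cardinality
disappears.

\begin{corollary}
A partially ordered set is isomorphic to a compact family of prime ideals
in $\C_0(\Omega)$ for some locally compact $\Omega$ if and only if it is
admissible.
\end{corollary}

\begin{proof}
Necessity is contained in Proposition \ref{necessity}. Given an
admissible $T$, replace $\cc$ by $\kappa=|T|$ and $\Xi$ by
$X=(\N^\flat)^\kappa$. Let $N_\alpha=\set{x\in X:x_\alpha=\infty}$, and
let $Y$ be the set of all prime $z$-filters on $X$. The zero sets
containing the point $(\infty)_{\alpha\in\kappa}$ form a member of
$Y_\emptyset$. For disjoint finite $F$ and $G$, the set
$N_G\setminus\bigcup_{\alpha\in F}N_\alpha$ is dense in $N_G$. So the
proof of Lemma \ref{goingdown} works with the sets $L_l$ omitted. The
proofs of Lemma \ref{lifting} and Proposition \ref{construction} are
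unchanged. Finally, pass from $\Pp_t$ to the ideal
$\set{f\in\C(X):\zero(f)\in\Pp_t}$, and argue as in Theorem \ref{main}.
\end{proof}

For continuity ideals, the relevant families are those of pairwise
incomparable ideals. Define the \emph{rank} of an element $t$ of a
well-founded set by
$\operatorname{rk}t=\sup\set{\operatorname{rk}s+1:s<t}$.

\begin{corollary}
\label{antichains}
Let $\Omega$ and $p$ be as in Theorem \ref{main}. A partially ordered set
$T$ is isomorphic to the closure of a relatively compact family of
pairwise incomparable prime ideals in $\C_0(\Omega)$ if and only if:
\begin{itemize}
\item $T$ is a root system with no infinite chain, and $|T|\le\cc$;
\item $T$ has finitely many maximal elements;
\item each non-minimal element has infinitely many immediate
predecessors.
\end{itemize}
The ideals can be taken to be $z$-ideals supported at $p$. For each
ordinal $\alpha<\cc^+$, there is such a closure with a largest element of
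rank $\alpha$.
\end{corollary}

\begin{proof}
The first two conditions are necessary by Corollary \ref{finitechains}
and Proposition \ref{necessity}. A non-minimal member $Q$ of the closure
is the union of a pseudo-finite sequence of ideals strictly contained in
$Q$. Each immediate predecessor of $Q$ contains only finitely many terms,
since every subsequence has union $Q$. This gives the third condition.

Conversely, the conditions imply that $T$ is admissible. Let $t$ be
non-minimal. Choose a sequence of distinct immediate predecessors of $t$,
and a minimal element below each of them. These minimal elements converge
to $t$. So the family given by Theorem \ref{main} is the closure of the
set of its minimal members.

For the last assertion, let $T$ consist of all finite sequences
$((\beta_1,n_1),\ldots,(\beta_r,n_r))$, where $r\ge0$,
$\alpha>\beta_1>\cdots>\beta_r$ and $n_i\in\N$. Put $s\le t$ when $t$ is
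an initial segment of $s$. The three conditions hold, and the empty
sequence has rank $\alpha$.
\end{proof}

\section{Kernels and continuity ideals of homomorphisms}
\label{homomorphisms}

The \emph{continuity ideal} of a homomorphism $\theta$ from
$\C_0(\Omega)$ into a Banach algebra is
\[
 \cont(\theta)=\set{f\in\C_0(\Omega):\ g\mapsto\theta(fg)\text{ is continuous}}.
\]
We shall use the following results.
\begin{itemize}
\item[(K1)] The map $\theta$ is continuous on $\cont(\theta)$. The prime
ideals of the form $\set{g:fg\in\cont(\theta)}$ with $f\in\C_0(\Omega)$
constitute a relatively compact family whose intersection is
$\cont(\theta)$ \cite[\S\S1, 4]{phamkernels}.
\item[(K2)] The kernel of a homomorphism from $\C_0(\Omega)$ into a
radical Banach algebra is the intersection of a relatively compact family
of non-modular prime ideals \cite{phamkernels}.
\item[(K3)] (CH) Every non-unital complex algebra of cardinality $\cc$
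that is an integral domain embeds in a commutative radical Banach algebra
(Esterle \cite{esterle1981}; see also \cite[\S5.7]{dales2000}).
\end{itemize}

To prove converses of (K1) and (K2), we follow the plan of
\cite{pham2008,phamkernels}: choose compatible embeddings of the
quotients by the prime ideals, and take their $\ell^\infty$-sum. We
believe that the method of \cite{phamkernels} would also suffice once
Corollary \ref{finitechains} is known. Finiteness of the chains permits a
short direct argument, which we give in full.

Let $A$ be the real algebra of real-valued functions in $\C_0(\Omega)$.
Each prime ideal $Q$ of $\C_0(\Omega)$ is the complexification of
$Q\cap A$, which we also denote by $Q$. The quotient $A/Q$ is a totally
ordered integral domain, in which $f+Q>0$ if and only if $f^+\notin Q$.
Let $F_Q$ be its ordered field of fractions. Let
\[
 O_Q=\set{f/g:f\in A,\ g\in A\setminus Q}
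\]
be the localization of $A$ at $Q$. This is a unital local $\R$-algebra,
with maximal ideal $\mm_Q=\set{f/g:f\in Q}$ and residue field $F_Q$. For
$P\subset Q$ there is a natural unital homomorphism $O_Q\to O_P$.

The next lemma is the usual construction of a coefficient field in a
Henselian local ring. We include the verification of Hensel's property.

\begin{lemma}
\label{coefficient}
Each subfield of $O_Q$ that contains $\R1$ is contained in a subfield
that maps isomorphically onto $F_Q$.
\end{lemma}

\begin{proof}
Enlarge the given field to a maximal subfield $k$, and identify $k$ with
its image in $F_Q$. Suppose that $x\in O_Q$ has residue $\bar x\notin k$.
If $\bar x$ were transcendental over $k$, then every non-zero polynomial
in $x$ over $k$ would be invertible, and $k(x)$ would be a larger
subfield. So $\bar x$ has a minimal polynomial $\varphi\in k[X]$, of
degree $d\ge2$.

Write $\varphi(x+z)=\sum_{i=0}^dc_iz^i$. Then $c_0\in\mm_Q$, and $c_1$ is
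invertible because $k$ has characteristic $0$. The substitution
$z=-c_0u/c_1$ gives
\[
 \varphi(x+z)=c_0\Big(1-u+\sum_{i=2}^de_iu^i\Big),
 \qquad\text{where } e_i\in\mm_Q.
\]
By the implicit function theorem, there are $\varepsilon>0$ and a bounded
continuous function $\rho:\R^{d-1}\to\R$ such that
$y=\rho(\xi_2,\ldots,\xi_d)$ solves $1-y+\sum_i\xi_iy^i=0$ whenever
$\max_i|\xi_i|<\varepsilon$. Write $e_i=f_i/g$, with $f_i\in Q$ and
$0\le g\notin Q$. Define $h\in A$ to be $g\,\rho(f_2/g,\ldots,f_d/g)$ on
$\coz g$ and $0$ elsewhere. The function
\[
 g^{d+1}-hg^d+\sum_{i=2}^df_ih^ig^{d-i}
\]
is annihilated by $(\varepsilon g-\max_i|f_i|)^+$, which lies outside
$Q$. Hence $u=h/g$ satisfies $1-u+\sum_ie_iu^i=0$ in $O_Q$.

Thus $\varphi$ has a root $x'\in O_Q$ with residue $\bar x$. Then $k[x']$
is a subfield strictly larger than $k$, a contradiction.
\end{proof}

\begin{proposition}
\label{finiterange}
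Let $\fP$ be a non-empty relatively compact family of pairwise
incomparable prime ideals, with $|\C_0(\Omega)/\bigcap\fP|\le\cc$. Then
there are an ordered field $K\supset\R$ of cardinality $\cc$ and
$\R$-linear embeddings of ordered fields $\psi_P:F_P\to K$ $(P\in\fP)$
such that the set $\set{\psi_P(f+P):P\in\fP}$ is finite for each
$f\in A$.
\end{proposition}

\begin{proof}
Put $\fQ=\overline{\fP}$. By Proposition \ref{necessity}, $|\fQ|\le\cc$.
By Corollary \ref{finitechains}, each $Q\in\fQ$ is contained in only a
finite number $n(Q)$ of members of $\fQ$. If $Q$ is not maximal in $\fQ$,
let $Q'$ be the least member strictly containing it.

By induction on $n(Q)$ and Lemma \ref{coefficient}, choose subfields
$k_Q$ with $\R1\subset k_Q\subset O_Q$, such that $k_Q$ maps onto $F_Q$
and contains the image of $k_{Q'}$ whenever $Q'$ is defined. We obtain
$\R$-linear embeddings
\[
 \tau_Q:\ F_{Q'}\cong k_{Q'}\longrightarrow k_Q\cong F_Q.
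\]
These preserve order. Indeed, an element of $k_{Q'}$ with positive
residue has the form $f/g$, where $g\ge0$ and $f^+,g\notin Q'$. Then
$f^+,g\notin Q$, so its residue in $F_Q$ is positive.

Two ordered extensions of an ordered field can be embedded over that
field in a common ordered field, by the elimination of quantifiers for
real closed fields. If both have cardinality $\cc$, so does the subfield
that they generate. Well-order $\fQ$ so that $n(Q)$ is non-decreasing.
Starting from $\R$, amalgamate the fields $F_Q$ one at a time, over
$F_{Q'}$ if $Q'$ is defined and over $\R$ otherwise, taking unions at
limit stages. This gives an ordered field $K$ of cardinality $\cc$ and
$\R$-linear ordered embeddings $\psi_Q:F_Q\to K$ with
$\psi_Q\circ\tau_Q=\psi_{Q'}$.

Let $P\subset Q$ in $\fQ$, and let $x\in k_Q$. The chain from $P$ to $Q$
is finite. By induction along it, $\psi_P$ and $\psi_Q$ send the residues
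of $x$ in $F_P$ and in $F_Q$ to the same element of $K$.

Now let $f\in A$, and suppose that the elements $\psi_{P_i}(f+P_i)$ are
distinct for some sequence $(P_i)$ in $\fP$. We may assume that $(P_i)$
is pseudo-finite, with union $Q\in\fQ$. In $O_Q$, write $f=x+q/g$, where
$x\in k_Q$, $q\in Q$ and $g\notin Q$. For all large $i$ we have
$q\in P_i$, so that $f$ and $x$ have the same residue in $F_{P_i}$. For
these $i$, we get $\psi_{P_i}(f+P_i)=\psi_Q(f+Q)$, a contradiction.
\end{proof}

\begin{theorem}[CH]
\label{kernels}
Let $\Omega$ be a locally compact space, and let $I$ be a proper ideal in
$\C_0(\Omega)$. Suppose that $\Omega$ is metrizable or that
$|\C_0(\Omega)/I|\le\cc$. Then:
\begin{enumerate}
\item $I$ is the kernel of a homomorphism into a radical Banach algebra
if and only if $I$ is the intersection of a relatively compact family of
non-modular prime ideals;
\item $I$ is the continuity ideal of a homomorphism into a Banach algebra
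if and only if $I$ is the intersection of a relatively compact family of
prime ideals, none of which is a maximal modular ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (1) is (K2). For necessity in (2), we check that the family
in (K1) contains no $M_p$ with $p\in\Omega$. Suppose that
$M_p=\set{g:fg\in\cont(\theta)}$. Then $g\mapsto\theta(fg)$ is continuous
on $M_p$, which is closed and of codimension one. So $f\in\cont(\theta)$,
and $M_p=\C_0(\Omega)$, which is absurd.

Conversely, let $I=\bigcap\fP$, where $\fP$ is relatively compact and
contains no maximal modular ideal. By Lemma \ref{known}, we may replace
$\fP$ by the set of its minimal members. Under either hypothesis
$|\C_0(\Omega)/I|\le\cc$, by Proposition \ref{necessity}. Take $K$ and
the maps $\psi_P$ from Proposition \ref{finiterange}. Let $K^\circ$ be
the set of infinitesimals of $K$, and put
$D=K^\circ+\mathrm{i}K^\circ\subset K(\mathrm{i})$.

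Let $P\in\fP$ be supported at $p$, and let $f\in A$. For real
$\varepsilon>0$ and $0\le g\notin P$, the function
$g\,(|f-f(p)|-\varepsilon)^+$ lies in $J_p\subset P$. Hence
$\psi_P(f+P)-f(p)\in K^\circ$. Taking $f\in M_p\setminus P$, we see that
$D\ne\set{0}$. So $D$ is a non-unital integral domain of cardinality
$\cc$, and by (K3) we may regard it as a subalgebra of a commutative
radical Banach algebra $R$. Let $R^\#$ be the unitization of $R$.

Complexifying $f\mapsto\psi_P(f+P)$, we obtain a homomorphism
\[
 \theta_P:\C_0(\Omega)\to\mathbb{C}1\oplus D\subset R^\#
\]
with kernel $P$. For each $f$, the set $\set{\theta_P(f):P\in\fP}$ is
finite. Hence $\theta=(\theta_P)_{P\in\fP}$ is a homomorphism into the
Banach algebra $\ell^\infty(\fP,R^\#)$, with kernel $I$.

Clearly $I\subset\cont(\theta)$. Let $f\in\cont(\theta)$, and let
$P\in\fP$ be supported at $p$. The continuous map $g\mapsto\theta_P(fg)$
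vanishes on $J_p$, and hence on its closure $M_p$. So $fM_p\subset P$.
Since $P\subsetneq M_p$, it follows that $f\in P$. Thus
$\cont(\theta)=I$, which proves (2).

Finally, suppose that each $P\in\fP$ is non-modular. Then the coordinates
of $\theta(f)$ take finitely many values, all in $R$, and so $\theta(f)$
is quasi-nilpotent. The closure of the range of $\theta$ is therefore a
commutative radical Banach algebra. This proves (1).
\end{proof}

The assumption of CH cannot simply be omitted: by the theorem of Solovay
and Woodin, it is consistent that all these homomorphisms are continuous
\cite{daleswoodin}. For non-metrizable $\Omega$, we make no assertion
about quotients of cardinality greater than $\cc$.

\begin{corollary}[CH]
The proper ideals of $\C_0(\R)$ that are kernels of homomorphisms into
radical Banach algebras are exactly the intersections of non-empty
relatively compact families of pairwise incomparable non-modular prime
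ideals. The closures of these families have precisely the non-empty order
types listed in Corollary \ref{antichains}. \qed
\end{corollary}

\end{document}
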